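\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Ekeland--S\'er\'e surjection theorem]{A short proof of the
Ekeland--S\'er\'e surjection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an equation $F_\varepsilon(u)=v$ whose linearization has a right
inverse which loses derivatives and has size $\varepsilon^{-g}$. Ekeland and
S\'er\'e solved it for data of size $\varepsilon^{g'}$, for any $g'>g$, with
almost minimal regularity and with no hypothesis on second derivatives. We give
a short proof of their theorem in its full generality. No Galerkin problem is
solved. At step $n$ we remove from the residual its frequencies below $2^n$, up
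to an error which is small in the space of the data, and we add this error to
the data. The argument consists of one linear estimate, one application of the
variational principle, and two geometric series. It also gives an explicit
number of derivatives, and it improves the bound on the solution from
$\varepsilon^{-g'}\Vert v\Vert$ to $\varepsilon^{-g}\Vert v\Vert$.
\end{abstract}
\maketitle

\section{Introduction}

A $C^1$ map $F$ between Banach spaces, with $F(0)=0$ and $DF(0)$
right-invertible, covers a neighbourhood of the origin. When the right inverse
loses derivatives, the iteration which proves this fact breaks down. The
classical remedy, due to Nash \cite{Nash} and Moser \cite{Moser}, is to smooth
each correction and to rely on the quadratic smallness of the remainder in
Taylor's formula. We refer to \cite{Hamilton} for a survey, and to
\cite{Hormander,BH} for sharp forms of the method.

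Quadratic remainders have a cost. They require a second derivative, and they
limit the size of the data. The second point is most visible for a family
$F_\varepsilon$ whose differential has a right inverse of size
$\varepsilon^{-g}$. The linearized equation suggests that data of size
$\varepsilon^{g}$ should be allowed, whereas the abstract theorem of Texier and
Zumbrun \cite{TZ} needs data smaller than $\varepsilon^{2g}$. (For particular
nonlinearities, quadratic schemes can do better: see Baldi and Haus
\cite{BH2}.)

Ekeland \cite{E11} showed that his variational principle can replace Newton's
method, for maps which are merely G\^ateaux-differentiable, provided the
estimates on the right inverse do not depend on the base point. Under that
restriction, simple proofs and extensions were given by Ivanov and Zlateva
\cite{IZ1,IZ2}. The restriction was removed by Ekeland and S\'er\'e, first in a
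special case \cite{ES15}, and then in general in \cite[Theorem 3]{ES}, where
data of size $\varepsilon^{g'}$ are allowed for every $g'>g$. This last theorem
is our subject.

The proof in \cite{ES} solves exactly a sequence of Galerkin problems, at
frequencies which grow superexponentially. It involves five auxiliary
parameters bound by a system of inequalities, a separate first step, and two
Neumann series arguments which produce right inverses for the truncated
differentials. The later paper \cite{ES24} follows the same scheme, and we know
of no other proof. We want to show that all of these ingredients can be dropped.

The idea is to leave the equation unprojected, and to solve it only
approximately at each step. Let $W_\delta$ be the space which contains $v$, and
let $P_n$ be the projection on frequencies below $2^n$. Given $u_n$, we look for
$u_{n+1}$ such that
\begin{equation}\label{scheme}
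F_\varepsilon(u_{n+1})=F_\varepsilon(u_n)+P_n\bigl(v-F_\varepsilon(u_n)\bigr)+e_n ,
\end{equation}
where $e_n$ is small \emph{in $W_\delta$}. At the linear level this is easy: one
applies the right inverse, and truncates the result at a frequency somewhat
higher than $2^n$. The variational principle carries this approximate solution
over to the nonlinear level with no further error. Since $e_n$ is as regular as
$v$, it acts on the later steps as a small change of the data. In particular, we
never have to bound the residual by means of a high norm of $u_n$. In \cite{ES}
this bound loses derivatives, and the loss is absorbed by the superexponential
growth of the frequencies. Here dyadic frequencies are enough.

Several of our tools come from earlier work. Feeding past errors back into the
right-hand side is the device of Nash \cite{Nash} and H\"ormander
\cite{Hormander}. The use of two different cut-offs in the source and in the
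target, and of weighted sums of a low and a high norm, is taken from \cite{ES}.
Lemma \ref{soft} below is a variant, with an error term, of
\cite[Theorem 2]{E11} and of the approximate surjectivity result in
\cite[\S 3]{IZ2}; approximate right inverses also appear in \cite{ES24}. Our
contribution is the scheme \eqref{scheme}, with the errors measured in
$W_\delta$, and the observation that these tools then suffice.

Section 2 contains the assumptions and the statement, and Section 3 the proof.
No result of \cite{ES} is used.

\section{Assumptions and main result}

The assumptions are those of \cite[\S 2]{ES}.

\subsection{Tame scales of Banach spaces}

Let $(V_s,\Vert\cdot\Vert_s)_{0\le s\le S}$ be Banach spaces with
$V_t\subset V_s$ and $\Vert\cdot\Vert_s\le\Vert\cdot\Vert_t$ for $s\le t$. They
form a \emph{tame scale} if $V_0$ carries continuous linear projections
$\Pi(\Lambda)$, $\Lambda\ge1$, with ranges $E(\Lambda)\subset V_S$, such that
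\begin{equation}\label{nested}
\Pi(\Lambda)\Pi(\Lambda')=\Pi(\Lambda')\Pi(\Lambda)=\Pi(\Lambda)
\qquad(\Lambda\le\Lambda'),
\end{equation}
and such that, for some constants $A_1,A_2\ge1$ and all $u\in V_s$,
\begin{align}
\Vert\Pi(\Lambda)u\Vert_t&\le A_1\Lambda^{(t-s)^+}\Vert u\Vert_s
&&(0\le t\le S),\label{loss}\\
\Vert(1-\Pi(\Lambda))u\Vert_t&\le A_2\Lambda^{t-s}\Vert u\Vert_s
&&(0\le t\le s).\label{gain}
\end{align}
The space $E(\Lambda)$ is closed in $V_0$, and by \eqref{loss} all the norms
$\Vert\cdot\Vert_s$ are equivalent on it. So it is complete for each of them. We
write $B_s$ for the closed unit ball of $V_s$.

We are also given a second tame scale $(W_s,\Vert\cdot\Vert'_s)_{0\le s\le S}$,
with projections $\Pi'(\Lambda)$, ranges $E'(\Lambda)$ and constants
$A_1',A_2'$. Norms and projections are allowed to vary with a parameter
$\varepsilon\in(0,1]$, but $S$ and the constants $A_i,A_i'$ are not.

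\subsection{Main theorem}

Let $s_0,m,\ell,\ell',g\ge0$ and $a,b>0$ be independent of $\varepsilon$, and
consider maps $F_\varepsilon:B_{s_0+m}\to W_{s_0}$, $0<\varepsilon\le1$.

\begin{definition}\label{def1}
The family $(F_\varepsilon)$ is \emph{$S$-tame differentiable} if there are
linear maps $DF_\varepsilon(u):V_{s_0+m}\to W_{s_0}$, $u\in B_{s_0+m}$, with the
following property. Whenever $s_0\le s\le S-m$, $u\in B_{s_0+m}\cap V_{s+m}$ and
$h\in V_{s+m}$, the quotient $t^{-1}(F_\varepsilon(u+th)-F_\varepsilon(u))$
converges in $W_s$ to $DF_\varepsilon(u)h$ as $t\to0$, and
\begin{equation}\label{direct}
\Vert DF_\varepsilon(u)h\Vert'_s\le
a\bigl(\Vert h\Vert_{s+m}+\Vert u\Vert_{s+m}\Vert h\Vert_{s_0+m}\bigr).
\end{equation}
\end{definition}

If $u,\tilde u\in V_{s+m}$ lie in the interior of $B_{s_0+m}$, it follows that
$t\mapsto F_\varepsilon(u+t(\tilde u-u))-F_\varepsilon(u)$ is a differentiable
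path in $W_s$ on $[0,1]$. The mean value inequality then gives
\begin{equation}\label{lip}
\Vert F_\varepsilon(\tilde u)-F_\varepsilon(u)\Vert'_s\le
a\bigl(1+\Vert u\Vert_{s+m}+\Vert\tilde u\Vert_{s+m}\bigr)
\Vert\tilde u-u\Vert_{s+m}.
\end{equation}

\begin{definition}\label{def2}
We consider two notions of invertibility, for all $\varepsilon\in(0,1]$.
\begin{itemize}
\item[(R)] $(DF_\varepsilon)$ is \emph{tame right-invertible} if, for each
$u\in B_{s_0+\max\{m,\ell\}}$, there is a linear map
$L=L_\varepsilon(u):W_{s_0+\ell'}\to V_{s_0}$ with $DF_\varepsilon(u)Lk=k$, such
that $Lk\in V_s$ and
\begin{equation}\label{inverse}
\Vert Lk\Vert_s\le b\varepsilon^{-g}\bigl(\Vert k\Vert'_{s+\ell'}
+\Vert k\Vert'_{s_0+\ell'}\Vert u\Vert_{s+\ell}\bigr)
\end{equation}
whenever $s_0\le s\le S-\max\{\ell,\ell'\}$, $u\in V_{s+\ell}$ and
$k\in W_{s+\ell'}$.
\item[(G)] $(DF_\varepsilon)$ is \emph{tame Galerkin right-invertible} if there
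is $\underline\Lambda\ge1$, independent of $\varepsilon$, with the following
property. For each $\Lambda\ge\underline\Lambda$ and each
$u\in B_{s_0+\max\{m,\ell\}}\cap E(\Lambda)$, there is a linear map
$L=L_{\Lambda,\varepsilon}(u):E'(\Lambda)\to E(\Lambda)$ with
$\Pi'(\Lambda)DF_\varepsilon(u)Lk=k$, which satisfies \eqref{inverse} for all
$k\in E'(\Lambda)$ and $s_0\le s\le S-\max\{\ell,\ell'\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $(F_\varepsilon)$ be $S$-tame differentiable, with $F_\varepsilon(0)=0$, and
assume either {\rm(R)} or {\rm(G)}. Let $s_1\ge s_0+\max\{m,\ell\}$,
$\delta>s_1+\ell'$ and $g'>g$, and suppose that
\begin{equation}\label{S}
S>\delta+m+\max\{\ell,\ell'\}
+\ell\,\max\Bigl\{\frac{g}{g'-g}\,,\ \frac{2\delta+m-s_1}{\delta-s_1-\ell'}\Bigr\}.
\end{equation}
Then there is $r>0$ with the following property. For every
$\varepsilon\in(0,1]$ and every $v\in W_\delta$ with
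$\Vert v\Vert'_\delta\le r\varepsilon^{g'}$, there is $u\in B_{s_1}$ such that
\[
F_\varepsilon(u)=v\qquad\text{and}\qquad
\Vert u\Vert_{s_1}\le r^{-1}\varepsilon^{-g}\Vert v\Vert'_\delta .
\]
\end{theorem}

Since $\varepsilon^{-g}\le\varepsilon^{-g'}$, this contains
\cite[Theorem 3]{ES}, where $S$ is only said to be large enough and the bound on
$u$ is $r^{-1}\varepsilon^{-g'}\Vert v\Vert'_\delta$. The right-hand side of
\eqref{S} is $O(1/(g'-g))$ as $g'\to g$, which is the rate found in \cite{ES}.

\section{Proof of Theorem \ref{main}}

The one outside result that we need is Ekeland's variational principle
\cite{E74}, in its weak form.

\begin{theorem}[Ekeland]\label{EVP}
Let $(Z,d)$ be a nonempty complete metric space, let $\varphi:Z\to\mathbb R$ be
continuous and bounded from below, and let $\lambda>0$. Then there is $p\in Z$
such that $\varphi(q)\ge\varphi(p)-\lambda\,d(p,q)$ for all $q\in Z$.
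\end{theorem}

We use it to show that, if the linearized equation can be solved up to an error
$\eta$ at each point of a ball, then so can the nonlinear equation.

\begin{lemma}\label{soft}
Let $X,Y$ be Banach spaces, $k\in Y$ and $\rho,\eta>0$. Let
$f:\{\Vert z\Vert_X\le\rho\}\to Y$ be continuous, and G\^ateaux-differentiable
in the open ball, with $f(0)=0$. Assume that for each $z$ in the open ball there
is $h\in X$ with
\[
\Vert h\Vert_X\le\rho\qquad\text{and}\qquad\Vert Df(z)h-k\Vert_Y<\eta .
\]
Then there is $z$ with $\Vert z\Vert_X\le\rho$ and
$\Vert f(z)-k\Vert_Y\le\eta$.
\end{lemma}

\begin{proof}
The set
\[
Z=\bigl\{(t,z)\in[0,1]\times X\ :\ \Vert z\Vert_X\le t\rho,\ \
\Vert f(z)-tk\Vert_Y\le t\eta\bigr\}
\]
contains $(0,0)$ and is closed. So it is complete for the distance
$\max\{|t-t'|,\rho^{-1}\Vert z-z'\Vert_X\}$. Let $p=(t,z)$ be given by Theorem
\ref{EVP}, with $\varphi(t,z)=-t$ and $\lambda=1/2$. It is enough to show that
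$t=1$. If $t<1$, then $\Vert z\Vert_X<\rho$, and we take $h$ as in the
assumption. For small $\tau>0$ we have
$\Vert z+\tau h\Vert_X\le(t+\tau)\rho$ and
\[
\Vert f(z+\tau h)-(t+\tau)k\Vert_Y\le t\eta+\tau\Vert Df(z)h-k\Vert_Y+o(\tau)
\le(t+\tau)\eta .
\]
Thus $q=(t+\tau,z+\tau h)$ belongs to $Z$. But $d(p,q)=\tau$ and
$\varphi(q)=\varphi(p)-\tau$, which contradicts the choice of $p$.
\end{proof}

\subsection{Parameters and norms}

We write $F$ for $F_\varepsilon$, and we set
\[
\sigma=S-\max\{\ell,\ell'\},\quad N=\sigma-\delta-m,\quad
\alpha=\frac{\sigma+\delta-s_1}{N},\quad\beta=s_1+\ell'+(\alpha-1)\ell .
\]
Since $\alpha-1=(2\delta+m-s_1)/N$, assumption \eqref{S} gives
\begin{equation}\label{param}
N>0,\qquad\alpha>1,\qquad\beta<\delta,\qquad g\ell/N\le g'-g .
\end{equation}
Let $K\ge1$ be a constant, to be fixed in \S\ref{induction}, with
$K\ge\underline\Lambda$ in case (G). For $n\ge0$, put
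\[
P_n=\Pi'(2^n),\qquad\Lambda_n=K\varepsilon^{-g/N}2^{\alpha n},\qquad
E_n=E(\Lambda_n),
\]
and define on $V_\sigma$ the norm
\[
|u|_n=\Vert u\Vert_{s_1}+2^{-(\sigma-s_1)n}\Vert u\Vert_\sigma .
\]
The spaces $E_n$ increase with $n$, the norms $|\cdot|_n$ decrease, and
$(E_n,|\cdot|_n)$ is a Banach space. The exponent $\alpha$ has been chosen so
that
\begin{equation}\label{choice}
\Lambda_n^{-N}\,2^{(\sigma-s_1)n}=K^{-N}\varepsilon^{g}\,2^{-\delta n}.
\end{equation}
The symbol $\lesssim$ denotes an inequality up to a factor which depends only on
$a$, $b$ and the $A_i,A_i'$. In particular, the factor does not depend on
$\varepsilon$, $n$ or $K$.

\subsection{An approximate right inverse}

The next lemma is the only place where (R) or (G) is used.

\begin{lemma}\label{linear}
There is $C_1\ge1$, independent of $\varepsilon$, $n$ and $K$, with the
following property. If $u\in E_n$, $|u|_n\le\Lambda_0^{-\ell}$ and $w\in W_0$,
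then there is $h\in E_n$ such that
\begin{align}
|h|_n&\le C_1\,\varepsilon^{-g}\,2^{\beta n}\,\Vert w\Vert'_0,\label{size}\\
\Vert DF(u)h-P_nw\Vert'_\delta&\le C_1\,K^{-N}\,\Vert w\Vert'_0.\label{error}
\end{align}
\end{lemma}

\begin{proof}
We have $\Vert u\Vert_{s_1}\le|u|_n\le1$, so $u\in B_{s_0+\max\{m,\ell\}}$. The
vector $k=P_nw$ belongs to $E'(2^n)\subset E'(\Lambda_n)$, and
$\Vert k\Vert'_t\lesssim2^{tn}\Vert w\Vert'_0$ for $0\le t\le S$, by
\eqref{loss}. Set $y=L_\varepsilon(u)k$ in case (R) and
$y=L_{\Lambda_n,\varepsilon}(u)k$ in case (G). In both cases, take
$h=\Pi(\Lambda_n)y$.

\emph{The size of $h$.} Let $s=s_1$ or $s=\sigma$. Since $u\in E_n$,
\eqref{loss} gives
\[
\Vert u\Vert_{s+\ell}\lesssim\Lambda_n^\ell\Vert u\Vert_s
\le\Lambda_n^\ell\,2^{(s-s_1)n}|u|_n\le2^{(s-s_1+\alpha\ell)n}.
\]
Hence, by \eqref{inverse},
\[
\Vert y\Vert_s\lesssim\varepsilon^{-g}\,2^{(s-s_1)n}
\bigl(2^{(s_1+\ell')n}+2^{(s_0+\ell'+\alpha\ell)n}\bigr)\Vert w\Vert'_0 .
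\]
Both $s_1+\ell'$ and $s_0+\ell'+\alpha\ell$ are at most $\beta$, the latter
because $s_0+\ell\le s_1$. Therefore
\begin{equation}\label{y}
|h|_n\lesssim|y|_n\lesssim\varepsilon^{-g}\,2^{\beta n}\Vert w\Vert'_0,
\end{equation}
which is \eqref{size}.

\emph{The error.} In case (R), we have $k-DF(u)h=DF(u)x$ with
$x=(1-\Pi(\Lambda_n))y$. By \eqref{loss},
$\Vert u\Vert_{\delta+m}\lesssim
\Lambda_n^{\delta-s_0}\Vert u\Vert_{s_0+m}\le\Lambda_n^{\delta-s_0}$. So
\eqref{direct} and \eqref{gain} give
\[
\Vert DF(u)h-k\Vert'_\delta\lesssim
\Vert x\Vert_{\delta+m}+\Lambda_n^{\delta-s_0}\Vert x\Vert_{s_0+m}
\lesssim\Lambda_n^{-N}\Vert y\Vert_\sigma .
\]
In case (G), we have $h=y$ and $DF(u)h-k=(1-\Pi'(\Lambda_n))DF(u)y$. So
\eqref{gain} and \eqref{direct} give
\[
\Vert DF(u)h-k\Vert'_\delta\lesssim\Lambda_n^{-N}\Vert DF(u)y\Vert'_{\sigma-m}
\lesssim\Lambda_n^{-N}\bigl(\Vert y\Vert_\sigma
+\Vert u\Vert_\sigma\Vert y\Vert_{s_1}\bigr),
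\]
where $\Vert u\Vert_\sigma\le2^{(\sigma-s_1)n}$. In both cases, using
\eqref{choice} and \eqref{y}, we obtain
\[
\Vert DF(u)h-k\Vert'_\delta\lesssim\Lambda_n^{-N}2^{(\sigma-s_1)n}|y|_n
\lesssim K^{-N}2^{(\beta-\delta)n}\Vert w\Vert'_0 .
\]
Since $\beta<\delta$, this proves \eqref{error}.
\end{proof}

\subsection{Induction}\label{induction}

We now fix the constants, independently of $\varepsilon$. Set
\[
C_0=2^\delta\Bigl(1+A_2'+\frac{A_2'}{1-2^{-\delta}}\Bigr),
\]
take $K$ so large that $K^N>C_0C_1$, and let
$r=(1-2^{\beta-\delta})/(2C_0C_1K^\ell)$.

Let $\nu=\Vert v\Vert'_\delta\le r\varepsilon^{g'}$. If $\nu=0$ we take $u=0$,
so we may assume that $\nu>0$. The radii
$\rho_n=C_0C_1\varepsilon^{-g}2^{(\beta-\delta)n}\nu$ satisfy, by \eqref{param},
\begin{equation}\label{sum}
\sum_{n\ge0}\rho_n=\frac{\varepsilon^{-g}\nu}{2rK^\ell}
\le\frac{\varepsilon^{g\ell/N}}{2K^\ell}=\frac12\Lambda_0^{-\ell}\le\frac12 .
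\end{equation}
Starting from $u_0=0$, we construct points $u_n\in E_n$ and errors
$e_n\in W_\delta$ such that the residuals $w_n=v-F(u_n)$ satisfy
\begin{equation}\label{step}
w_{n+1}=(1-P_n)w_n-e_n,\qquad\Vert e_n\Vert'_\delta\le2^{-\delta n}\nu,\qquad
|u_{n+1}-u_n|_n\le\rho_n .
\end{equation}
The first relation is just \eqref{scheme}. Suppose that $u_0,\dots,u_n$ have
been found, and that \eqref{step} holds for all indices less than $n$.

\emph{The residual is small.} We claim that
\begin{equation}\label{residual}
\Vert w_n\Vert'_0\le C_0\,2^{-\delta n}\nu .
\end{equation}
This is clear for $w_0=v$. By \eqref{nested}, $(1-P_j)(1-P_{j-1})=1-P_j$. So,
for $n\ge1$, the recurrence \eqref{step} gives
\[
w_n=(1-P_{n-1})\Bigl(v-\sum_{j<n-1}e_j\Bigr)-e_{n-1}.
\]
The vector in the large brackets has norm at most
$\nu+\nu/(1-2^{-\delta})$ in $W_\delta$, and
$\Vert e_{n-1}\Vert'_0\le2^{-\delta(n-1)}\nu$. Thus \eqref{residual} follows
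from \eqref{gain}.

\emph{The next point.} We apply Lemma \ref{soft} with $X=(E_n,|\cdot|_n)$,
$Y=W_\delta$ and
\[
f(z)=F(u_n+z)-F(u_n),\qquad k=P_nw_n,\qquad\rho=\rho_n,\qquad
\eta=2^{-\delta n}\nu .
\]
Let $z\in E_n$ with $|z|_n\le\rho_n$. Since the norms $|\cdot|_j$ decrease with
$j$, \eqref{sum} gives
\[
|u_n+z|_n\le\sum_{j<n}|u_{j+1}-u_j|_j+|z|_n\le\frac12\Lambda_0^{-\ell}.
\]
In particular $u_n+z$ is interior to $B_{s_0+m}$. By \eqref{lip} and Definition
\ref{def1}, both with $s=\delta$, the map $f$ takes its values in $W_\delta$ and
is continuous and G\^ateaux-differentiable. Moreover, Lemma \ref{linear} applies
at the point $u_n+z$, with $w=w_n$. In view of \eqref{residual}, it provides
$h\in E_n$ with
\[
|h|_n\le\rho_n\qquad\text{and}\qquad
\Vert Df(z)h-k\Vert'_\delta\le C_0C_1K^{-N}\eta<\eta .
\]
So Lemma \ref{soft} gives $z\in E_n$ with $|z|_n\le\rho_n$ and
$\Vert f(z)-k\Vert'_\delta\le\eta$. Then $u_{n+1}=u_n+z\in E_{n+1}$ and
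$e_n=f(z)-k$ satisfy \eqref{step}, and the induction is complete.

\subsection{End of proof}

Since $\Vert u_{n+1}-u_n\Vert_{s_1}\le\rho_n$, it follows from \eqref{sum} that
$u_n$ converges in $V_{s_1}$ to some $u$, with $\Vert u\Vert_{s_1}\le1/2$ and
$\Vert u\Vert_{s_1}\le r^{-1}\varepsilon^{-g}\Vert v\Vert'_\delta$. As
$s_1\ge s_0+m$, inequality \eqref{lip} with $s=s_0$ shows that $F(u_n)\to F(u)$
in $W_{s_0}$. By \eqref{residual}, $F(u_n)\to v$ in $W_0$. Hence $F(u)=v$, and
Theorem \ref{main} is proved. \qed

\section{Conclusion}

The Ekeland--S\'er\'e theorem follows from the linear estimate of Lemma
\ref{linear} and the variational principle, and the two invertibility
assumptions differ by a single inequality in the proof. Corollary 4 of
\cite{ES}, and the application to Schr\"odinger systems given there, rely only
on the statement of the theorem, so they can be derived from Theorem \ref{main}
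without change.

The exponent $g'$ enters our proof only through the inequality
$g'\ge g(1+\ell/N)$, used in \eqref{sum}. When $\ell=0$, one may therefore take
$g'=g$, for any $S>\delta+m+\ell'$. We have not addressed the endpoint $g'=g$
when $\ell>0$, the endpoint $\delta=s_1+\ell'$, or the continuous dependence of
$u$ on $v$, which is obtained in \cite{ES24} under an additional hypothesis.

\end{document}
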